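\documentclass{amsproc}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}

\begin{document}

\title[Density of orbit equivalence types]
{A short proof of the density of orbit equivalence types
for a Liouville rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37E10, secondary 37A20, 37A40, 37E45.}
\keywords{circle diffeomorphism, Liouville number, orbit equivalence,
ratio set, approximation by conjugation}

\begin{abstract}
A theorem of S. Matsumoto states that each of the types $\II_1$,
$\II_\infty$, $\III_\lambda$ ($\lambda>1$), $\III_\infty$ and $\III_0$
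occurs $C^\infty$-densely among the smooth circle diffeomorphisms with a
given Liouville rotation number. We give a short proof. One construction,
depending on a sequence of numbers, yields all the types other than
$\II_1$. The type is read off from the sequence by a compactness argument
and the Lebesgue density theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $m$ for the Lebesgue measure on $S^1=\R/\Z$, and $F$ for the group
of orientation preserving $C^\infty$ diffeomorphisms of $S^1$, with the
$C^\infty$ topology. Each $f\in F$ is a nonsingular automorphism of
$(S^1,m)$. Two such automorphisms are {\em orbit equivalent} when some
nonsingular isomorphism carries almost every orbit of one onto an orbit
of the other. We recall the basic invariants of this relation; see
\cite{Kr,DS}.

Suppose that $f\in F$ is {\em ergodic}, that is, its invariant Borel sets
have measure $0$ or $1$. If $f$ preserves a $\sigma$-finite measure
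equivalent to $m$, this measure is unique up to a constant factor, and
$f$ has type $\II_1$ or $\II_\infty$ according as it is finite or
infinite. Otherwise $f$ has type $\III$.

The {\em ratio set} $r(f)$ consists of the numbers $s\in[0,\infty)$ with
the following property: whenever $m(A)>0$ and $\epsilon>0$, there are
$i\in\Z$ and $E\subset A$ such that
$$
m(E)>0,\qquad f^i(E)\subset A,\qquad
\abs{(f^i)'-s}<\epsilon\ \mbox{ on }E.
$$
It is a closed subset of $[0,\infty)$, its positive elements form a
multiplicative group, and it equals $\{1\}$ if $f$ has type $\II_1$ or
$\II_\infty$. In the notation of \cite{M}, the map $f$ has type
\begin{itemize}
\item $\III_\lambda$ ($\lambda>1$) when $r(f)=\lambda^\Z\cup\{0\}$,
\item $\III_\infty$ when $r(f)=[0,\infty)$,
\item $\III_0$ when $r(f)=\{0,1\}$.
\end{itemize}
The first two are often written $\III_{1/\lambda}$ and $\III_1$.

Let $R_\alpha$ be the rotation by $\alpha$, let $F_\alpha$ be the closed
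set of the elements of $F$ with rotation number $\alpha$, and let
$F_\alpha({\rm T})$ be the set of those of type T. An irrational number
$\alpha$ is {\em Liouville} if for every $N$ there are integers $p$ and
$q>N$ with $\abs{q\alpha-p}<q^{-N}$.

Y. Katznelson \cite{Ka1,Ka2} realized all the above types by smooth
circle diffeomorphisms, without prescribing the rotation number.
J. Hawkins and K. Schmidt \cite{HS} obtained type $\III_\infty$ for every
Liouville rotation number. The following theorem is due to S. Matsumoto
\cite{M}. P. Kunde \cite{Ku} later extended it, again by approximation
by conjugation, to the orbit equivalence class of any odometer of product
type. We do not reprove that extension.

\begin{Theorem}\label{main}
Let $\alpha$ be a Liouville number, and let ${\rm T}$ be one of $\II_1$,
$\II_\infty$, $\III_\lambda$ $(\lambda>1)$, $\III_\infty$, $\III_0$.
Then $F_\alpha({\rm T})$ is $C^\infty$-dense in $F_\alpha$.
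\end{Theorem}

As in \cite{M}, we start from a theorem of J.-C. Yoccoz
(\cite{Y}; see also \cite[Theorem 10]{EFK}): {\em for irrational
$\alpha$, the set $O_\alpha=\{K^{-1}R_\alpha K: K\in F\}$ is
$C^\infty$-dense in $F_\alpha$.} Conjugation in $F$ preserves the type,
so $O_\alpha\subset F_\alpha(\II_1)$, which settles the type $\II_1$.
For the same reason, if the closure of $F_\alpha({\rm T})$ contains
$R_\alpha$, then it contains $O_\alpha$, and hence $F_\alpha$. Theorem
\ref{main} is thus reduced to the next statement, whose proof does not
use Yoccoz's theorem.

\begin{proposition}\label{p1}
Let $\alpha$ be a Liouville number and
${\rm T}=\III_\lambda,\ \III_\infty,\ \III_0$ or $\II_\infty$. Then every
neighbourhood of $R_\alpha$ in $F$ meets $F_\alpha({\rm T})$.
\end{proposition}

We use successive conjugations, a method going back to \cite{AK} and
adapted to a given Liouville number in \cite[Chapter XI]{H} and
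\cite{FS}. Lemma \ref{l1} is its usual basic step. From \cite{M} we take
the idea of conjugating by maps with essentially two slopes, the way the
slopes govern the type, and the use of the set $\Xi$ in Section
\ref{upper}. For cocycles over a fixed transformation, sums of
coboundaries and conditions on essential values that survive small
perturbations are familiar tools; see \cite{V,ALV}.

The simplification comes from Lemma \ref{l2}. In \cite{M} the intervals
of affinity at successive stages are made to fit together arithmetically,
and a return with a prescribed derivative is found by following two
nested sequences of intervals through all later stages. Here one open
condition, obtained by compactness, gives the return from a single stage
(Lemma \ref{l3}). Therefore the stages need not fit together, the
limiting conjugacy is never used, and no estimates for higher derivatives
of compositions are needed. The same lemma gives ergodicity.

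\section{The approximation method}

From now on $\alpha$ is a fixed Liouville number. Recall that $F$ is a
topological group whose topology is given by a complete metric
\cite[Chapter I]{H}. We use the same letter for a diffeomorphism and its
lift to $\R$.

\begin{lemma}\label{l1}
Let $v\in C^\infty(S^1)$ and $c=\int e^v\,dm$. For $q\in\N$, define
$k_q\in F$ by
$$
k_q(x)=c^{-1}\int_0^x e^{v(qt)}\,dt.
$$
Then any neighbourhood of $R_\alpha$ contains $k_q^{-1}R_\alpha k_q$ for
infinitely many $q$.
\end{lemma}

\begin{proof}
The function $\Phi(x,\beta)=k_1^{-1}(k_1(x)+\beta)-x-\beta$ is smooth, is
$1$-periodic in $x$, and vanishes for $\beta=0$. Hence
$\abs{\partial_x^\ell\Phi(x,\beta)}\leq C_\ell\abs{\beta}$ for
$\ell\geq0$ and $\abs\beta\leq1$. Let $p\in\Z$ and $\beta=q\alpha-p$.
Since $k_q(x)=q^{-1}k_1(qx)$, we have
$$
k_q^{-1}(k_q(x)+\alpha)=x+\alpha+q^{-1}\Phi(qx,\beta).
$$
For $\abs\beta\leq 1$, the $\ell$-th derivative of the last term is
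bounded by $C_\ell q^{\ell-1}\abs{q\alpha-p}$. Along a sequence of
Liouville approximations this tends to $0$ for every $\ell$.
\end{proof}

Let $f\in F$, $W\in C^\infty(S^1)$ and $\epsilon>0$. We call $W$ an
{\em $\epsilon$-potential} of $f$ if the following two conditions hold.

\begin{itemize}
\item[(a)] $\abs{\log f'-(W-W\circ f)}<\epsilon$ on $S^1$.
\item[(b)] For any $x,y\in S^1$, there are an open arc $I$ and $i\in\Z$
such that $x\in I$, $y\in f^i(I)$, both $I$ and $f^i(I)$ are shorter than
$\epsilon$, and
$$
\abs{\log(f^i)'-(W(x)-W(y))}<\epsilon\quad\mbox{on }\overline I.
$$
\end{itemize}

\begin{lemma}\label{l2}
Let $K\in F$, $g=K^{-1}R_\alpha K$ and $W=\log K'+{\rm const}$. Given
$\epsilon>0$, the function $W$ is an $\epsilon$-potential of every
$f\in F$ sufficiently near $g$.
\end{lemma}

\begin{proof}
Differentiating $Kg^i=R_\alpha^iK$, we get
\begin{equation}\label{e1}
\log(g^i)'=W-W\circ g^i\qquad(i\in\Z).
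\end{equation}
So $g$ satisfies (a), which is an open condition on $f$.

Next we check (b) for $g$. By (\ref{e1}) the derivatives $(g^i)'$ are
uniformly bounded. Thus if $I$ is a short enough arc around $x$, all the
arcs $g^i(\overline I)$ are shorter than $\epsilon$, and $W$ oscillates
by less than $\epsilon/2$ on each of them. Since $\alpha$ is irrational,
one of the arcs $g^i(I)$ contains $y$. For this $i$, the inequality in
(b) follows from (\ref{e1}).

For fixed $I$ and $i$, the requirements in (b) are open conditions on
$(f,x,y)$. The triples for which some $I$ and $i$ work therefore form an
open subset of $F\times S^1\times S^1$ containing
$\{g\}\times S^1\times S^1$. By compactness of $S^1\times S^1$, it
contains $V\times S^1\times S^1$ for some neighbourhood $V$ of $g$.
\end{proof}

\section{All types: the construction of $f$}

We say that a set $A$ {\em fills} the proportion $m(A\cap J)/m(J)$ of an
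interval $J$. If $\phi:J\to J'$ is a diffeomorphism of intervals and
$\log\phi'$ oscillates by at most $\log2$, then for any Borel set
$E\subset J$,
\begin{equation}\label{dist}
\frac12\cdot\frac{m(\phi(E))}{m(J')}\leq\frac{m(E)}{m(J)}
\leq2\cdot\frac{m(\phi(E))}{m(J')}.
\end{equation}

\begin{proposition}\label{p2}
Let $U$ be an open neighbourhood of $R_\alpha$ in $F$, and let
$a_1,a_2,\dots$ be nonnegative numbers. There exist $f\in U\cap F_\alpha$,
nonnegative functions $w_n\in C^\infty(S^1)$, and subdivisions of $S^1$
into closed arcs shorter than $1/n$, called {\em $n$-cells}, with the
following properties for all $n\geq1$. Here $W_0=0$ and
$W_n=w_1+\cdots+w_n$.
\begin{itemize}
\item[(i)] $W_{n-1}$ oscillates by less than $1/(2n)$ on every $n$-cell.
\item[(ii)] Each of the sets $\{w_n=0\}$ and $\{w_n=a_n\}$ fills at least
$1/5$ of every $n$-cell, and
$m\{w_n\notin\{0,a_n\}\}\leq4\cdot10^{-n}$.
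\item[(iii)] $\int e^{W_n}\,dm\geq2^n$.
\item[(iv)] $W_n$ is a $(1/n)$-potential of $f$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose nonnegative functions $v_n\in C^\infty(S^1)$ with
$$
v_n=0\ \mbox{ on }[0,\tfrac12-10^{-n}],\qquad
v_n=a_n\ \mbox{ on }[\tfrac12,1-10^{-n}],\qquad
c_n:=\int e^{v_n}\,dm\geq2.
$$
The last condition is met by putting a tall bump in one of the two gaps.

Starting from $K_0={\rm Id}$ and $U_0=U$, we define inductively
$K_n\in F$, $w_n$, and an open neighbourhood $U_n$ of
$f_n=K_n^{-1}R_\alpha K_n$, in such a way that
\begin{equation}\label{e2}
K_n'=(c_1\cdots c_n)^{-1}e^{W_n}.
\end{equation}
At step $n$, take $k_q$ from Lemma \ref{l1} with $v=v_n$, and set
$$
K_n=k_qK_{n-1},\qquad w_n(x)=v_n(qK_{n-1}(x)).
$$
Then (\ref{e2}) holds by the chain rule. The $n$-cells are the arcs
$K_{n-1}^{-1}([j/q,(j+1)/q])$ for $0\leq j<q$. For all large $q$, they
are shorter than $1/n$ and satisfy (i). Moreover
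$$
f_n=K_{n-1}^{-1}\,(k_q^{-1}R_\alpha k_q)\,K_{n-1},
$$
so by Lemma \ref{l1} we can fix such a $q$ for which $f_n\in U_{n-1}$.
By Lemma \ref{l2}, there is an open neighbourhood $U_n$ of $f_n$, of
diameter less than $1/n$ and with $\overline{U_n}\subset U_{n-1}$, such
that $W_n$ is a $(1/n)$-potential of all its elements. This completes
the step.

The Cauchy sequence $(f_n)$ converges to some $f\in F_\alpha$ lying in
every $U_n$. In particular $f\in U$ and (iv) holds. Integrating
(\ref{e2}) gives (iii). Finally, $\phi=qK_{n-1}-j$ maps the $j$-th
$n$-cell onto $[0,1]$, and $w_n=v_n\circ\phi$ on this cell. By
(\ref{e2}) and (i), $\log\phi'$ oscillates there by less than
$1/2<\log2$. The two intervals on which we prescribed $v_n$ have length
at least $2/5$ each, and their complement has measure $2\cdot10^{-n}$.
So (\ref{dist}) gives (ii).
\end{proof}

In the remaining sections $f$ is the map given by Proposition \ref{p2},
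and only (i)--(iv) are used. By (iv) and (a),
$W_n-W_n\circ f\to\log f'$ everywhere. The chain rule then gives
\begin{equation}\label{lim}
\log(f^i)'(x)=\lim_{n\to\infty}\bigl(W_n(x)-W_n(f^i(x))\bigr)
\qquad(x\in S^1,\ i\in\Z).
\end{equation}

\section{The proof that $r(f)\subset e^{a\Z}\cup\{0\}$}\label{upper}

\begin{proposition}\label{p3}
If $a>0$ and $a_n\in a\Z$ for all $n>N$, then
$r(f)\subset e^{a\Z}\cup\{0\}$.
\end{proposition}

\begin{proof}
By (ii), the set
$$
\Xi=\{x\in S^1: w_n(x)\in\{0,a_n\}\ \mbox{ for all }n\}
$$
has measure at least $1-4/9$. The function $W_N$ takes finitely many
values on $\Xi$, so it is constant on a subset $A\subset\Xi$ of positive
measure. If $x$ and $f^i(x)$ both lie in $A$, then
$W_n(x)-W_n(f^i(x))\in a\Z$ for all $n\geq N$, and (\ref{lim}) yields
$(f^i)'(x)\in e^{a\Z}$. Hence $r(f)$ lies in the closure of $e^{a\Z}$.
\end{proof}

\section{The proof that $f$ is ergodic and that limit points of
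$e^{-a_n}$ lie in $r(f)$}

For a Borel set $A$, let $A^{(n)}$ be the set of points $x\in S^1$ such
that $A$ fills at least $3/4$ of every open arc which contains $x$ and
is shorter than $1/n$. The sets $A^{(n)}$ are closed and increase with
$n$. By the Lebesgue density theorem their union contains almost every
point of $A$. So if $m(A)>0$, then $m(A^{(n)})>0$ for all large $n$.

\begin{lemma}\label{l3}
Let $A,B$ be Borel sets, $n\geq3$, $x\in A^{(n)}$ and $y\in B^{(n)}$.
Then there are $i\in\Z$ and $E\subset A$ such that $m(E)>0$,
$f^i(E)\subset B$, and
$$
\abs{\log(f^i)'-(W_n(x)-W_n(y))}<1/n\quad\mbox{on }E.
$$
\end{lemma}

\begin{proof}
By (iv) we can take $I$ and $i$ as in (b), with $W=W_n$ and
$\epsilon=1/n$. Then $A$ fills at least $3/4$ of $I$, and $B$ fills at
least $3/4$ of $f^i(I)$. The oscillation of $\log(f^i)'$ on $I$ is at
most $2/3<\log2$. Applying (\ref{dist}) to $I\setminus f^{-i}(B)$, we see
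that $f^{-i}(B)$ fills at least $1/2$ of $I$. Thus
$E=I\cap A\cap f^{-i}(B)$ fills at least $1/4$ of $I$.
\end{proof}

In particular, if $A$ and $B$ have positive measure, some iterate of $A$
meets $B$. Hence {\em $f$ is ergodic}.

\begin{proposition}\label{p4}
The limit of any convergent subsequence of $(e^{-a_n})$ belongs to
$r(f)$.
\end{proposition}

\begin{proof}
Let $m(A)>0$. Fix $N\geq3$ with $m(A^{(N)})>0$, and a density point $z$
of $A^{(N)}$. For all large $n\geq N$, the set $A^{(N)}$ fills more than
$4/5$ of an $n$-cell containing $z$. By (ii), this cell contains points
$x,y\in A^{(N)}\subset A^{(n)}$ with $w_n(x)=0$ and $w_n(y)=a_n$.
By (i),
$$
\abs{W_n(x)-W_n(y)+a_n}=\abs{W_{n-1}(x)-W_{n-1}(y)}<1/n.
$$
Lemma \ref{l3} with $B=A$ now gives $i\in\Z$ and a set $E\subset A$ of
positive measure with $f^i(E)\subset A$, on which
$\abs{\log(f^i)'+a_n}<2/n$. As $a_n\geq0$, it follows that
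$$
\abs{(f^i)'-e^{-a_n}}<e^{2/n}-1\quad\mbox{on }E.
$$
Such $i$ and $E$ exist for all large $n$, which proves the claim.
\end{proof}

\section{Types $\III_\lambda$, $\III_\infty$ and $\III_0$}

To prove Proposition \ref{p1}, it remains to choose the sequence $(a_n)$.
Recall that $r(f)$ is closed and that its positive elements form a group.

\medskip\noindent
{\sc Type $\III_\lambda$.} Take $a_n=\log\lambda$. Proposition \ref{p4}
gives $\lambda^{-1}\in r(f)$, and so
$\lambda^\Z\cup\{0\}\subset r(f)$. Proposition \ref{p3} gives the
opposite inclusion.

\medskip\noindent
{\sc Type $\III_\infty$.} Let $a_n$ be alternately $1$ and $\sqrt2$.
By Proposition \ref{p4}, $r(f)$ contains $e^{-1}$ and $e^{-\sqrt2}$.
These generate a dense subgroup of $(0,\infty)$, so $r(f)=[0,\infty)$.

\medskip\noindent
{\sc Type $\III_0$.} Take $a_n=2^n$. Proposition \ref{p4} gives
$0\in r(f)$, and $1\in r(f)$ always holds. Proposition \ref{p3} applies
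with $a=2^N$ for every $N$. Since $\bigcap_N2^N\Z=\{0\}$, we get
$r(f)=\{0,1\}$.

\section{Type $\II_\infty$}

Take $a_n=0$. By (ii) and the Borel--Cantelli lemma, at almost every
point only finitely many $w_n$ are nonzero. Thus $W=\sum_nw_n$ is finite
almost everywhere, and $\nu=e^Wm$ is a $\sigma$-finite measure equivalent
to $m$. By (\ref{lim}) we have $e^{W\circ f}f'=e^W$ almost everywhere,
which means that $f$ preserves $\nu$. Since $W\geq W_n$, (iii) gives
$\nu(S^1)\geq2^n$ for every $n$. So the ergodic map $f$ has type
$\II_\infty$.

This completes the proof of Proposition \ref{p1}, and with it that of
Theorem \ref{main}.

\end{document}
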